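\documentclass[10pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rH}{\mathsf{H}}
\newcommand{\dVC}{\widetilde{\mathsf{VC}}}
\newcommand{\dEC}{\widetilde{\mathsf{EC}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\gradh}{\|\nabla h\|_1}

\title{Short Proofs for the Cover Time of\\ Deterministic Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In a deterministic random walk, the exits from each vertex follow a periodic
list. Friedrich and Sauerwald bounded the cover time of this walk in terms of
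local divergence, expansion and flows, and determined its order on several
graph classes. We derive these results from two counting lemmas of a few lines
each. The first is a telescoping sum and yields all three general bounds, for
lists of arbitrary lengths. The second is Euler's observation that a walk in a
balanced multigraph can get stuck only at its start. It yields both the upper
and the lower bounds for the graph classes. Along the way, the spectral gap in
the expansion bound is replaced by its square root.
\end{abstract}

\section{Introduction}

We study the number of steps a rotor walk needs to visit all vertices or all
edges of a finite graph when an adversary sets up the rotors. Our aim is to
prove the results of Friedrich and Sauerwald~\cite{FS} on this question in
their full generality and with as few tools as possible.

\subsection{Deterministic random walks}

Every vertex holds a list of its neighbors, the \emph{rotor sequence}, and
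forwards the walk to the entries of this list in cyclic order. The model goes
back to Priezzhev et al.~\cite{PDDK}. Holroyd and Propp~\cite{HP} allow a
neighbor to occur several times in the list, which lets the walk imitate a
weighted random walk. This is the setting of~\cite{FS} and of the present
paper. The largest ratio between the length of a list and the degree of its
vertex is called~$\kappa$.

\subsection{Earlier proofs of cover time bounds}

The general bounds of~\cite{FS} start from a concentration theorem
of~\cite{HP} and estimate the constant $K(v)$ in it. For the expansion bound,
the authors pass to a symmetrized chain and combine two hitting time estimates,
a comparison of spectral gaps, and a theorem of Rabani, Sinclair and
Wanka~\cite{RSW}. The flow bound uses the symmetrized chain, two couplings,
Wald's equation, and a series formula for minimal flows. The graph classes are
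then treated one by one. For $\kappa=1$, Shiraga~\cite{Shiraga} later obtained
a bound in terms of the mixing time, by expanding the error over time and
estimating total variation and separation distances.

For $\kappa=1$ there is also a combinatorial route. By Yanovski et
al.~\cite{YWB} and Bampas et al.~\cite{Bampas}, the cover time of a graph with
$m$ edges and diameter $D$ is $\Theta(mD)$. The shortest account we know is by
Florescu, Levine and Peres~\cite{FLP}. For the upper bound they cut the walk
into excursions, show that an excursion repeats no directed edge, and use paths
of last exits to show that each excursion extends the one before. The lower
bound rests on a construction that prescribes every excursion
(\cite[Lem.~3]{Bampas}, \cite[Prop.~11]{AH}). Angel and Holroyd~\cite{AH}
verify it by induction over the excursions, using a theorem on Euler tours and
unicycles. This route needs the rotor sequences to form an Eulerian multigraph.
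Repeating arbitrary sequences until they do so costs a least common multiple,
whereas the general bounds of~\cite{FS} are linear in~$\kappa$.

\subsection{Cover time by counting (our results)}

The main result of~\cite{FS} consists of three general upper bounds and a table
of tight bounds. We collect it in one theorem. Here $\dVC$ and $\dEC$ are the
worst-case vertex and edge cover times, $\Psi$ is the local divergence,
$\gamma$ is the spectral gap, and $f_v$ is the $\ell_2$-minimal flow from $v$
to all other vertices. Precise definitions follow in
Sections~\ref{sec:model} and~\ref{sec:upper}.

\begin{thm}\label{thm:main}
For weighted deterministic walks on a connected graph $G$,
\begin{equation}
\dEC(G)\le 2m\kappa+\max_{v\in V}\Bigl(\max_{u\in V}\rH(u,v)
   +\frac{\kappa\,c_{\max}}{\pi_v}\,\Psi(\bP,v)\Bigr).\tag{i}
\end{equation}
For unweighted deterministic walks,
\begin{gather}
\dEC(G)\le 2m\kappa+8(\kappa+1)\,m\log(2m)/\sqrt{\gamma},\tag{ii}\\
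\dEC(G)\le 2m\kappa+(\kappa+1)\,\Delta\max_{v\in V}\|f_v\|_1,\tag{iii}\\
\max\{m,\,mD/4\}\le\dVC(G)\le\dEC(G)\le 2\,\kappa!\,m(D+1).\tag{iv}
\end{gather}
\end{thm}

Parts (i), (ii) and (iii) imply the cover time bounds of Theorems~3.5, 3.10
and~3.13 of~\cite{FS}, respectively. The inequalities for the auxiliary
quantity $K(v)$ are recovered in Section~\ref{sec:sym}. Part (iv) gives
Table~\ref{tab:classes} and with it the bounds of~\cite{FS} for specific
graphs, which are stated there for $\kappa=\Oh(1)$. Section~\ref{sec:short}
derives their theorem on the short term behavior.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Graph class} & \textbf{Edges} & \textbf{Diameter}
 & \textbf{Vertex and edge cover time}\\
\hline\hline
complete $k$-ary tree & $n$ & $\log n$ & $n\log n$\\
star & $n$ & $1$ & $n$\\
cycle & $n$ & $n$ & $n^2$\\
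lollipop graph & $n^2$ & $n$ & $n^3$\\
bounded-degree expander & $n$ & $\log n$ & $n\log n$\\
$k$-dimensional torus & $n$ & $n^{1/k}$ & $n^{1+1/k}$\\
hypercube & $n\log n$ & $\log n$ & $n\log^2 n$\\
complete graph & $n^2$ & $1$ & $n^2$\\
\hline
\end{tabular}
\caption{Consequences of Theorem~\ref{thm:main}(iv) for $\kappa=\Oh(1)$ and
constant $k\ge2$. All entries are exact up to constant factors.}
\label{tab:classes}
\end{table}

Three observations make the proofs short.
\begin{itemize}
\item We count only the \emph{completed turns} of each rotor. A telescoping sum
then gives one inequality for the Dirichlet form (Lemma~\ref{lem:tele}), and
(i)--(iii) are three choices of a test function. The concentration theorem and
the symmetrized chain are not needed, and (ii) and (iii) involve no hitting or
mixing times.
\item For the upper bound in (iv) we \emph{restart} the argument at each vertex
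of a shortest path. Different excursions never have to be compared.
\item For the lower bound we give each edge an explicit \emph{capacity} for the
whole run. One application of Lemma~\ref{lem:euler} then replaces the induction
over excursions.
\end{itemize}

The ingredients have precedents. Lemma~\ref{lem:tele} is a variant of the key
bound of Holroyd and Propp~\cite[Prop.~13]{HP}, who also use the hitting time
as a test function. The truncation in the proof of (ii) is Stampacchia's method
for elliptic equations~\cite{Stampacchia}, and related level set arguments for
electrical flows appear in~\cite{KM,FKPS}. For unit capacities,
Lemma~\ref{lem:euler} is well known (\cite{PDDK}, \cite[Lem.~8]{AH},
\cite[Lem.~2.1]{FLP}). Its general form is in the spirit of the least action
principle for sandpiles~\cite{FeyLP}. The rotors of Section~\ref{sec:lower}
combine the reflecting boundaries of~\cite{AH,Bampas} with the tree of last
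exits of van Aardenne-Ehrenfest and de Bruijn~\cite{BEST}. The statement of
(iv) for $\kappa=1$, including the bound $mD/4$, is essentially due
to~\cite{YWB,Bampas}.

\section{Models and Preliminaries}\label{sec:model}

\subsection{Random Walks}

Let $G=(V,E)$ be a finite, simple, connected graph with at least two vertices.
Each edge has a positive integer weight $c(u,w)=c(w,u)\le c_{\max}$, and other
pairs of distinct vertices have weight zero. Loop weights $c(u,u)\ge0$ are
permitted, but matter only in Section~\ref{sec:sym}. With
$c(u):=\sum_w c(u,w)$, the random walk has transition matrix
$\bP_{u,w}:=c(u,w)/c(u)$ and stationary distribution
$\pi_u:=c(u)/\sum_w c(w)$. It is \emph{unweighted} if $c_{\max}=1$ and there
are no loops. The spectral gap $\gamma$ is one minus the second largest
eigenvalue of~$\bP$.

For $g,h\colon V\to\mathbb{R}$ let
$\gradh:=\sum_{\{u,w\}\in E}|h(u)-h(w)|$ and
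\begin{equation}\label{eq:green}
\begin{split}
\cE(g,h)&:=\sum_{\{u,w\}\in E}c(u,w)\,\bigl(g(u)-g(w)\bigr)\bigl(h(u)-h(w)\bigr)\\
&\phantom{:}=\sum_{u\in V}c(u)\,g(u)\,(h-\bP h)(u).
\end{split}
\end{equation}
We use two textbook facts (see~\cite{LP}) and no other outside results. First,
the expected hitting time $h=\rH(\cdot,v)$ of a vertex $v$ is the only function
with $h(v)=0$ and $h-\bP h=1$ outside~$v$. Second, the variational formula for
$\gamma$ says that for unweighted walks and all $h$,
\begin{equation}\label{eq:gap}
\cE(h,h)\ge\gamma\,\Bigl(\sum_u\deg(u)h(u)^2
 -\frac1{2|E|}\Bigl(\sum_u\deg(u)h(u)\Bigr)^2\Bigr).
\end{equation}

\subsection{Deterministic Random Walks}

The rotor sequence of a vertex $u$ has some length $d(u)\ge1$ and contains each
vertex $w$ exactly $d(u)\bP_{u,w}$ times. The walk $x_0,x_1,\ldots$ leaves $u$
for the $j$-th time towards the $j$-th entry of this sequence, continued
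periodically. Other initial rotor positions amount to cyclic shifts of the
sequences. A choice of all sequences is a \emph{configuration}. For given
weights and lengths, $\dVC(G)$ and $\dEC(G)$ are the numbers of steps until all
vertices are visited and all edges are traversed, respectively, maximized over
all configurations and all~$x_0$.

Let $\kappa:=\max_u d(u)/\deg(u)$. Let $B$ be the largest number of times a
vertex $w\ne u$ occurs in the sequence of a vertex $u$, and let
$S:=\sum_u d(u)$. Since $c(u)\ge\deg(u)$,
\begin{equation}\label{eq:BS}
B\le\kappa\,c_{\max}\qquad\text{and}\qquad S\le 2m\kappa,
\qquad\text{where }m:=|E|.
\end{equation}
Finally, let $T(v)$ be the first time at which the walk has left $v$ exactly
$d(v)$ times. By then it has visited $v$ and traversed every edge at~$v$. So a
bound on $T(v)$ for all $v$, all configurations and all $x_0$ is a bound on
$\dEC(G)$.

\subsection{Graph-Theoretic Notation}

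We write $n:=|V|$, $D$ for the diameter, and $\delta$ and $\Delta$ for the
smallest and largest degree. A set $A\subseteq V$ has volume
$\vol(A):=\sum_{u\in A}\deg(u)$, and $e(A)$ counts the edges with both ends
in~$A$. Logarithms are binary.

\section{Upper Bounds on the Deterministic Cover Times}\label{sec:upper}

Fix a time $t$, let $N(u)$ be the number of departures from $u$ in the first
$t$ steps, and put
\[
q(u):=\frac{d(u)}{c(u)}\Bigl\lfloor\frac{N(u)}{d(u)}\Bigr\rfloor
\qquad\text{and}\qquad Q:=\sum_u c(u)\,q(u).
\]
Thus $Q$ counts the steps that belong to completed turns of a rotor. Fewer than
$S$ steps belong to unfinished turns, so $t+1\le S+Q$. Since $q(v)=0$ for all
$t<T(v)$, we obtain:
\begin{equation}\label{eq:reduce}
\text{if $Q\le X$ at all times with $q(v)=0$, then $T(v)\le S+X$.}
\end{equation}
All our bounds on $Q$ come from the following lemma.

\begin{lem}\label{lem:tele}
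For all weighted deterministic walks, all $t$ and all
$h\colon V\to\mathbb{R}$,
\[
\cE(q,h)\le h(x_0)-h(x_t)+B\,\gradh\le(B+1)\,\gradh .
\]
\end{lem}
\begin{proof}
The directed edge $u\to w$ has been traversed $c(u,w)q(u)+r(u,w)$ times, where
$r(u,w)\in[0,B]$ comes from the unfinished turn at~$u$. Adding up the decrease
of $h$ over all steps gives
\[
h(x_0)-h(x_t)=\cE(q,h)+\sum_{\{u,w\}\in E}
 \bigl(r(u,w)-r(w,u)\bigr)\bigl(h(u)-h(w)\bigr).
\]
The last sum is at least $-B\gradh$. A simple path from $x_0$ to $x_t$ shows
that $h(x_0)-h(x_t)\le\gradh$.
\end{proof}

\subsection{Bounding $T(v)$ by the local divergence}

\begin{defi}[\cite{RSW}]
The local divergence at $v$ is
$\Psi(\bP,v):=\sum_{k\ge0}\sum_{\{u,w\}\in E}|\bP^k_{u,v}-\bP^k_{w,v}|$.
\end{defi}

Together with~\eqref{eq:BS}, the next theorem proves
Theorem~\ref{thm:main}(i).

\begin{thm}\label{thm:div}
For all weighted deterministic walks and all $v\in V$,
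\[
T(v)\le S+\max_u\rH(u,v)+B\,\Psi(\bP,v)/\pi_v .
\]
\end{thm}
\begin{proof}
Take $h=\rH(\cdot,v)\ge0$. If $q(v)=0$, then \eqref{eq:green} and
Lemma~\ref{lem:tele} give $Q=\cE(q,h)\le h(x_0)+B\gradh$.
By~\eqref{eq:reduce} it remains to check that
\begin{equation}\label{eq:psi}
\gradh\le\Psi(\bP,v)/\pi_v .
\end{equation}
We may assume $\Psi(\bP,v)<\infty$. As $G$ is connected, the series
$g(u):=\sum_{k\ge0}(\bP^k_{v,v}-\bP^k_{u,v})$ then converges for all~$u$. Its
terms tend to zero and $\sum_u\pi_u\bP^k_{u,v}=\pi_v$, so
$\bP^k_{u,v}\to\pi_v$. Hence
$(g-\bP g)(u)=\sum_{k\ge0}(\bP^{k+1}_{u,v}-\bP^k_{u,v})=\pi_v$ for $u\ne v$.
Since $g(v)=0$, we have $h=g/\pi_v$, and \eqref{eq:psi} is the triangle
inequality.
\end{proof}

\subsection{Symmetric walks and the quantity $K(v)$}\label{sec:sym}

This subsection recovers two intermediate statements of~\cite{FS} and is not
used later. The \emph{symmetric} version of an unweighted walk with parameter
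$\kappa$ pads the sequence of each $u$ with loops to length
$(\Delta+1)d(u)/\deg(u)$. This is a weighted walk with
$c'(u,u)=\Delta+1-\deg(u)$, $\pi'_v=1/n$, $B'=\kappa$ and
$S'\le\kappa n(\Delta+1)$, so Theorem~\ref{thm:div} applies.

\begin{cor}
Symmetric walks satisfy
$T'(v)\le\max_u\rH'(u,v)+\kappa n\Psi(\bP',v)+\kappa n(\Delta+1)$.
\end{cor}

Theorems~3.5 and~3.8 of~\cite{FS} are phrased as bounds on
\[
K(v):=\max_u h(u)+\frac12\Bigl(\frac{d(v)}{\pi_v}
 +\sum_{u,w}d(u)\bP_{u,w}\,|h(u)-h(w)-1|\Bigr),\qquad h=\rH(\cdot,v).
\]
The sum is at most $2B\gradh+S$. Both $S$ and $d(v)/\pi_v$ are at most
$2m\kappa c_{\max}$ for walks without loops, and at most $\kappa n(\Delta+1)$
for symmetric walks. So \eqref{eq:psi} gives these two theorems as stated.

\subsection{Bounding $T(v)$ by the expansion}

From now on all walks are unweighted, so that $c(u)=\deg(u)$ and $B=\kappa$.

\begin{thm}\label{thm:gap}
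For all $v\in V$, $T(v)\le 2m\kappa+8(\kappa+1)\,m\log(2m)/\sqrt\gamma$.
\end{thm}
\begin{proof}
Choose a median $\bar q$ such that $\{q>\bar q\}$ and $\{q<\bar q\}$ both have
volume at most~$m$. Let $g$ be either $q-\bar q$ or $\bar q-q$. For $a\ge0$ put
$h:=\max\{g-a,0\}$ and $W(a):=\vol(\{g>a\})\le m$.

Along each edge, $h$ changes in the same direction as $g$ and by at most as
much. Moreover, it changes along at most $W(a)$ edges. Lemma~\ref{lem:tele},
applied to $\pm h$, and Cauchy--Schwarz give
\[
\cE(h,h)\le\cE(g,h)\le(\kappa+1)\gradh\le(\kappa+1)\sqrt{W(a)\,\cE(h,h)}.
\]
Also $(\sum_u\deg(u)h(u))^2\le m\sum_u\deg(u)h(u)^2$, because the support of
$h$ has volume at most~$m$. With~\eqref{eq:gap} we get, for every $L>0$,
\[
\frac\gamma2\,L^2\,W(a+L)\le\frac\gamma2\sum_u\deg(u)h(u)^2
 \le\cE(h,h)\le(\kappa+1)^2\,W(a).
\]
For $L:=2(\kappa+1)/\sqrt\gamma$ this reads $W(a+L)\le W(a)/2$. After
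$\lfloor\log(2m)\rfloor$ halvings the integer $W$ is zero, so
$|q-\bar q|\le L\log(2m)$ everywhere. If $q(v)=0$, it follows that
$q\le2L\log(2m)$ and $Q\le4mL\log(2m)$. Now apply~\eqref{eq:reduce}.
\end{proof}

This is Theorem~\ref{thm:main}(ii). If $\lambda$ is the second largest absolute
value of an eigenvalue of $\bP$, then $1-\lambda\le\min\{1,\sqrt\gamma\}$. As
$2m\le n\Delta$, we get $\dEC(G)=\Oh(\kappa n\Delta\log n/(1-\lambda))$, which
is \cite[Thm.~3.10]{FS} without its factor $\Delta/\delta$.

\subsection{Bounding $T(v)$ by flows}

\begin{defi}
Among all flows in which $v$ sends one unit to every other vertex, $f_v$ is the
one minimizing $\sum_{\{u,w\}\in E}f_v(u,w)^2$. We put
$\|f_v\|_1:=\sum_{\{u,w\}\in E}|f_v(u,w)|$.
\end{defi}

\begin{thm}\label{thm:flow}
For all $v\in V$, $T(v)\le2m\kappa+(\kappa+1)\,\Delta\,\|f_v\|_1$.
\end{thm}
\begin{proof}
Pushing flow around a cycle preserves the demands, so by minimality $f_v$ sums
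to zero around every cycle. Hence there is a function $h$ such that the flow
along each edge $w\to u$ is $h(u)-h(w)$. The net flow into $u\ne v$ is then
$\deg(u)(h-\bP h)(u)=1$. If $q(v)=0$, then \eqref{eq:green} and
Lemma~\ref{lem:tele} give
\[
Q\le\Delta\sum_u q(u)=\Delta\,\cE(q,h)\le(\kappa+1)\,\Delta\,\|f_v\|_1 .
\]
Now apply~\eqref{eq:reduce}.
\end{proof}

This is Theorem~\ref{thm:main}(iii). It gives \cite[Thm.~3.13]{FS} without the
additional term $\frac\Delta\delta\max_{u,v}\rH(u,v)$ that appears there.

\subsection{Upper bounds for common graphs}

All remaining results follow from our second lemma.

\begin{defi}
Let $\mu\colon E\to\mathbb{N}_0$ be edge capacities and
$b(u):=\sum_{w:\{u,w\}\in E}\mu(u,w)$. We say that $\mu$ \emph{fits} a
configuration if, for every $u$, the first $b(u)$ entries of the periodically
continued sequence of $u$ contain each neighbor $w$ exactly $\mu(u,w)$ times. A
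vertex $u$ is \emph{exhausted} once the walk has left it $b(u)$ times.
\end{defi}

\begin{lem}\label{lem:euler}
Let $\mu$ fit the configuration, and stop the walk at the first time $\tau$ at
which it stands on an exhausted vertex. Then $x_\tau=x_0$. Each directed edge
$u\to w$ has been traversed at most $\mu(u,w)$ times, with equality if $w$ is
exhausted.
\end{lem}
\begin{proof}
No vertex $u$ is left more than $b(u)$ times, so $\tau$ is finite and no
directed edge exceeds its capacity. Thus $x_\tau$ has been left $b(x_\tau)$
times and entered at most that often, which forces $x_\tau=x_0$. As the walk is
closed, an exhausted vertex $w$ has been entered $b(w)$ times. This uses up the
capacity of all edges into~$w$.
\end{proof}

\begin{thm}\label{thm:diam}
Let $\ell\le\kappa!$ be the least common multiple of the integers
$d(u)/\deg(u)$. Then $\dVC(G)\le2\ell mD$ and $\dEC(G)\le2\ell m(D+1)$.
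\end{thm}
\begin{proof}
The constant capacity $\ell$ fits every configuration. By
Lemma~\ref{lem:euler}, the starting vertex is exhausted within $2\ell m$ steps,
so it has sent the walk along each of its edges. Any moment of the walk can be
regarded as a start. Hence, once a vertex is visited, all its edges and
neighbors are visited within $2\ell m$ further steps. Apply this along shortest
paths from~$x_0$.
\end{proof}

\section{Lower Bounds on the Deterministic Cover Time}\label{sec:lower}

To keep the walk away from a vertex $z$, we let the capacities decrease
linearly towards~$z$.

\begin{lem}\label{lem:lower}
Let $R\ge1$ be an integer. Suppose that $A\ne\emptyset$ induces a connected
subgraph and that all its vertices have distance at least $R$ from~$z$. Then
$\dVC(G)>(R-1)\vol(A)+2e(A)$.
\end{lem}
\begin{proof}
Put $h(u):=\min\{\dist(u,z),R\}$ and $\mu(u,w):=\min\{h(u),h(w)\}$. Start the
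walk at the root $x_0$ of a spanning tree of~$A$. At each vertex $u$, list
first the neighbors $w$ with $h(w)\ge h(u)$ and then those with $h(w)=h(u)-1$.
If $u$ has a parent in the tree, place it at the end of the first group. The
rotor sequence of $u$ is this list, repeated $d(u)/\deg(u)$ times.

The capacities fit: they vanish at $z$, and at $u\ne z$ they amount to $h(u)-1$
passes through the list followed by the first group. By Lemma~\ref{lem:euler},
at time $\tau$ the vertex $z$ is still unvisited and $x_0$ is exhausted. If the
parent $w$ of $u$ is exhausted, then $u\to w$ has been traversed $R$ times. The
last of these traversals is departure number $b(u)$, so $u$ is exhausted as
well. Hence all of $A$ is exhausted, and
$\tau\ge\sum_{u\in A}b(u)\ge(R-1)\vol(A)+2e(A)$.
\end{proof}

\begin{thm}\label{thm:lower}
Every connected graph satisfies $\dVC(G)\ge\max\{m,\,mD/4\}$.
\end{thm}
\begin{proof}
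First let $z$ be a leaf of a spanning tree of $G$, and take
$A=V\setminus\{z\}$ and $R=1$. Adding $e(A)\ge m-(n-1)$ and $e(A)\ge n-2$ gives
$2e(A)\ge m-1$, so $\dVC(G)\ge m$. This settles the case $D\le4$.

Otherwise choose $x,z$ at distance $D$ and let
$A:=\{u:\dist(u,x)\le\dist(u,z)\}$. After exchanging $x$ and $z$ if necessary,
$\vol(A)\ge m$. A shortest path from $u\in A$ to $x$ stays in $A$, so $A$ is
connected. By the triangle inequality we may take $R=\lceil D/2\rceil$, and so
$\dVC(G)>(D/2-1)\,m\ge mD/4$.
\end{proof}

Theorems~\ref{thm:diam} and~\ref{thm:lower} give part (iv), and the proof of
Theorem~\ref{thm:main} is complete.

\section{Short Term Behavior}\label{sec:short}

Restarting the walk also yields \cite[Thm.~5.1]{FS}.

\begin{thm}
Let $\kappa=1$ and $1\le M\le m$. If the first $t$ steps traverse fewer than
$M$ distinct edges, then $t<4M+12(M/\delta)^2$.
\end{thm}
\begin{proof}
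Let $x_0=u_0,u_1,\ldots,u_r$ be a shortest path from $x_0$ to the set of
vertices that lie on an edge not traversed by time~$t$. By
Lemma~\ref{lem:euler} with unit capacities, a walk repeats no directed edge
before its starting vertex is exhausted. Fewer than $2M$ directed edges are
used by time~$t$. So a vertex visited at time $s\le t-2M$ has sent the walk
along all its edges by time $s+2M$. Applying this along the path shows
$t<2M(r+1)$.

At least $(r-1)/3$ of the vertices $u_0,u_3,u_6,\ldots$ have index at most
$r-2$. Their closed neighborhoods are disjoint, and each has volume at least
$\delta^2$. By the minimality of $r$, all edges meeting these neighborhoods
have been traversed. Hence $(r-1)\delta^2/3\le2M$, that is,
$r+1\le2+6M/\delta^2$.
\end{proof}

For $k\le n$, any $\min\{k\Delta,m\}$ edges cover at least $k$ vertices. Taking
this value for $M$ gives the bound of~\cite{FS} on the time to visit $k$
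vertices.

\section{Discussion}

We have obtained the general cover time bounds of~\cite{FS} from a telescoping
sum, and the tight bounds from Euler's argument with edge capacities. The two
lemmas complement each other. Lemma~\ref{lem:euler} gives the exact order $mD$
on every graph when $\kappa$ is bounded, but its upper bound carries the factor
$\ell$, which can be exponential in~$\kappa$. Lemma~\ref{lem:tele} allows
weights and is linear in~$\kappa$. A natural next step is to find the exact
order of the cover time when the ratios $d(u)/\deg(u)$ are large and differ
from vertex to vertex.

\end{document}
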